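\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sch}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
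\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Junctions of harmonic chains]{The effective central charge of a junction of harmonic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let several chains of quantum harmonic oscillators, each of length $L$, meet at an arbitrary finite junction. Conformal field theory predicts that the ground state entanglement entropy across the junction grows like $\log L$, with a coefficient given by the Sakai--Satoh function of the transmission amplitudes. We prove this prediction for all R\'enyi entropies. The chains need not be homogeneous: it suffices that the masses and the inverse spring constants have positive Ces\`aro limits. In particular, the unpinned random harmonic chain has central charge one, despite Anderson localization. If the averages converge at a power rate, we obtain an expansion with a bounded remainder, whose second term is an explicit half-integer multiple of $\log\log L$. The proof compares a commutator with a truncated convolution operator whose symbol is unbounded.
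\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider finitely many quantum oscillators with the Hamiltonian
\begin{equation}
\tfrac12\,p\cdot M^{-1}p+\tfrac12\,x\cdot Kx ,
\label{a1}
\end{equation}
where $M>0$ is the diagonal matrix of masses and $K>0$ is real symmetric. Let $A$ be a set of sites, let $\chi$ be multiplication by its indicator, and put $\Omega=(M^{-1/2}KM^{-1/2})^{1/2}$. Denote by $\nu_i^2$, $\nu_i\geq1$, the eigenvalues of $\chi\Omega\chi\Omega^{-1}\chi$ on $\Ran\chi$. The R\'enyi entropies of the ground state restricted to $A$ are given by the standard formula (see \cite{BKLS,AEPW,PE})
\begin{equation}
S_\alpha=\sum_i h_\alpha(\nu_i),\qquad
h_\alpha(\nu)=\frac1{\alpha-1}\log\Bigl[\Bigl(\frac{\nu+1}2\Bigr)^\alpha-\Bigl(\frac{\nu-1}2\Bigr)^\alpha\Bigr].
\label{a2}
\end{equation}
Here $0<\alpha\leq\infty$, and the cases $\alpha=1,\infty$ are understood as limits. Thus $S_1$ is the entanglement entropy and $S_{1/2}$ is the logarithmic negativity.

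For one half of a homogeneous massless chain of length $2L$, conformal field theory gives $S_1\sim\frac c6\log L$ with the central charge $c=1$ \cite{CC}. Sakai and Satoh \cite{SS} considered a free boson with a scale invariant interface at the cut. Their replica calculation predicts that $c$ is replaced by a function of the transmission amplitude $s\in[0,1]$. Normalized so that $c_{\rm eff}(1)=1$, this function is
\begin{equation}
c_{\rm eff}(s)=\frac12+s+\frac3{\pi^2}\Bigl[(1+s)\bigl(\log s\,\log(1+s)+\Li_2(-s)\bigr)-(1-s)\Li_2(1-s)\Bigr].
\label{a3}
\end{equation}
The field-theoretic calculation was extended to junctions of several wires in \cite{GM,CMC}. On the lattice, Peschel and Eisler \cite{PE} derived \eqref{a3} for a specially tuned defect between two homogeneous chains. For that defect, the numbers $\nu_i$ are related by an exact identity to those of the chain without a defect.

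As far as we know, two questions have remained open. The first is whether \eqref{a3} holds for a general lattice junction, where the scattering depends on the frequency and no such identity is available. The second is what happens if the chains are disordered; here the asymptotics was not established even in the absence of a junction. The existing theorems give an area law for localized oscillator systems with random pinning \cite{NSS,BSW}. For homogeneous critical chains, they give divergent lower bounds \cite{UF,BSW} and the negativity of a bisected ring \cite{AEPW}.

\subsection{Informal description of the main result}
We answer both questions. Let $N$ chains of length $L$, called leads, be attached to a finite system of oscillators with an arbitrary non-negative potential energy. Assume that along the $j$th lead the masses have an average $\bar m_j$ and the inverse spring constants have an average $\bar r_j$. The impedances $Z_j=(\bar m_j/\bar r_j)^{1/2}$ and the zero modes of the junction determine an orthogonal $N\times N$ matrix, the scattering matrix at zero frequency.

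Let $A$ consist of some of the leads and a part of the junction. Let $s_1,\dots,s_d$ be the non-zero singular values of the block of the scattering matrix that describes transmission out of $A$. We prove that
\begin{equation}
S_\alpha=\sum_{i=1}^d\sigma_\alpha(s_i)\,\log L+o(\log L),
\qquad
\sigma_\alpha(s)=\frac1{\pi^2}\int_0^\infty h_\alpha\biggl(\sqrt{1+\frac{s^2}{\sinh^2x}}\,\biggr)dx .
\label{a4}
\end{equation}
One has $\sigma_1=c_{\rm eff}/6$ and $\sigma_\alpha(1)=\frac1{12}(1+\frac1\alpha)$. If the averages converge at a power rate, then
\begin{equation}
S_\alpha=\sum_{i=1}^d\sigma_\alpha(s_i)\,\log L+\frac\beta2\log\log L+O(1),
\label{a5}
\end{equation}
where $\beta\geq0$ is the integer defined in \eqref{b3}.

\subsection{Discussion}

\emph{Universality:} The junction enters \eqref{a4} and \eqref{a5} only through the kernel of its potential energy. For example, a weak spring in a single chain affects only the remainder, whereas pinning one oscillator at the cut removes the logarithm.

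\emph{Disorder:} Formula \eqref{a4} holds almost surely for all stationary ergodic leads with finite means. Formula \eqref{a5} holds almost surely for i.i.d.\ leads with a finite moment of some order greater than one. No ellipticity is required. For i.i.d.\ masses the Lyapunov exponent is positive at every non-zero frequency \cite{MI}, and yet the coefficient is that of the clean chain. By contrast, disorder is predicted to multiply the coefficient of the XX spin chain by $\log2$ \cite{RM}.

\emph{The double logarithm:} Terms of this order, caused by a zero mode, are familiar for the free scalar field \cite{CH}, and a subleading divergence at junctions of compact bosons was found in \cite{GM}. In \eqref{a5}, the number $\beta$ counts the zero modes of the junction that tie $A$ to its complement without opening a transmission channel.

\emph{Limitations:} We do not determine the constant term in \eqref{a5}, and we do not treat leads whose averages are infinite.

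\subsection{Key ideas of the proof}
The numbers $(\nu_i^2-1)^{1/2}$ are the singular values of the commutator $\Omega^{-1/2}[\Omega,\chi]\Omega^{-1/2}$. In the basis of normal modes, this commutator is built from the Hankel-type kernel $\omega/(\omega+\omega')$ and the values of the modes at the junction. In the variable $u=\log(1/\omega)$ the kernel becomes $F(u-u')$, where
$$
F(u)=(1+e^u)^{-1}.
$$
Since $F$ is analytic, only averages of the spectral measure over intervals of fixed length in $u$ matter. These averages do not see localization, and they can be computed by homogenization.

We then reduce the commutator to the tensor product of a scalar model operator and a matrix of scattering data. This technique, with errors controlled in Schatten classes, is used in \cite{FP,P} for products and differences of spectral projections. The passage from Hankel kernels to convolutions goes back to \cite{W}.

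The difficulty here is that $F$ does not decay. The model operator has norm of order $\log L$, so a local error in the spectral measure has a long-range effect. We remove this effect by a \emph{multiplicative} perturbation of the operator. Such a perturbation is harmless because $h_\alpha$ grows only logarithmically.

\subsection{Notation}
The singular values of $X$ are $\mathsf s_n(X)$. For $q>0$, the Schatten class $\Sch_q$ is defined by $\norm X_q^q=\sum_n\mathsf s_n(X)^q<\infty$; this quantity is subadditive if $q\leq1$. We write $O_q(t)$ for an operator with $\norm X_q^q\leq Ct$. The product $x\cdot y$ is bilinear, also for complex vectors.

\subsection{The structure of the paper}
Section~\ref{sec.b} contains the precise statement. Section~\ref{sec.c} breaks the proof into six lemmas, which occupy Sections~\ref{sec.d}--\ref{sec.h} and are combined in Section~\ref{sec.i}. Random chains and interfaces are treated in Section~\ref{sec.j}.

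\section{Main result}\label{sec.b}

\subsection{Assumptions}
There are three kinds of sites. The \emph{junction} is a finite set $\cC$ containing $N$ distinct \emph{terminals}, labelled $(j,0)$, $1\leq j\leq N$. The $j$th \emph{lead} has the sites $(j,n)$, $1\leq n\leq L$, with masses $m_{j,n}$. There may also be finitely many \emph{remote} sites. Writing $x_\cC$ for the restriction of $x$ to $\cC$, we take
\begin{equation}
x\cdot Kx=x_\cC\cdot K_0x_\cC+\sum_{j=1}^N\sum_{n=1}^Lk_{j,n}(x_{j,n}-x_{j,n-1})^2+x\cdot K_1x .
\label{b1}
\end{equation}
Here $k_{j,n}>0$ and $K_0,K_1\geq0$. The matrix $K_1$ involves only the sites $(j,L)$ and the remote sites. It may attach the leads to walls, or join them to each other.

The following data are fixed: the set $\cC$ with its terminals, the set $A\cap\cC$, the subspace $\cN_0=\Ker K_0\subset\R^\cC$, positive numbers $\bar m_j$, $\bar r_j$, $C_0$, and a function $\eps$ on $[1,\infty)$. We require that $\eps(t)$ decreases to zero and that $t\eps(t)$ is non-decreasing and at least $1$. Everything else may depend on $L$.

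\begin{assumption}\label{ass}
\begin{enumerate}[\rm(1)]
\item Each lead, together with its terminal, lies either in $A$ or in its complement, and $K_1$ commutes with $\chi$.
\item The masses in $\cC$ and the non-zero eigenvalues of $K_0$ lie in $[C_0^{-1},C_0]$, and $k_{j,1}\leq C_0$.
\item For all $j$ and $1\leq n\leq L$,
$$
\Bigl\lvert\frac1n\sum_{i=1}^nm_{j,i}-\bar m_j\Bigr\rvert+\Bigl\lvert\frac1n\sum_{i=1}^n\frac1{k_{j,i}}-\bar r_j\Bigr\rvert\leq\eps(n).
$$
\item The lowest frequency is at least $1/(C_0L)$, that is, $K\geq(C_0L)^{-2}M$.
\end{enumerate}
\end{assumption}

Condition (1) says that the cut passes through the junction only. The junction need not be connected, so several cuts are allowed. Condition (4) holds, for example, when the far ends of the leads are fixed and the junction has no zero mode vanishing at all terminals; see Section~\ref{sec.j}.

Below, $C$ and $c$ are positive constants depending only on the fixed data and on the entropy function under consideration. We always assume that $L$ exceeds such a constant.

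\subsection{The scattering matrix}
Put $Z_j=(\bar m_j/\bar r_j)^{1/2}$ and define
$$
W:\R^\cC\to\R^N,\qquad (Wx)_j=Z_j^{1/2}x_{j,0}.
$$
Since $K>0$, the map $W$ is injective on $\cN_0$. Let $\Pi$ be the orthogonal projection onto $W\cN_0$, and set
\begin{equation}
\mathcal S=2\Pi-I.
\label{b2}
\end{equation}
To explain the definition, let $a_{\rm in}$ and $a_{\rm out}$ be the flux-normalized amplitudes of very long waves on the leads. The junction moves along a zero mode, so $a_{\rm in}+a_{\rm out}\in W\cN_0$. The forces balance, so $a_{\rm in}-a_{\rm out}\perp W\cN_0$. Together these conditions say that $a_{\rm out}=\mathcal Sa_{\rm in}$. This interpretation is not used in the proof.

Let $\chi'$ be the coordinate projection in $\R^N$ onto the leads in $A$. The \emph{transmission amplitudes} $s_1,\dots,s_d\in(0,1]$ are the non-zero singular values of $(I-\chi')\mathcal S\chi'$. Let $\cN_A$ and $\cN_{A^c}$ consist of the vectors in $\cN_0$ supported in $A$ and in its complement, respectively. We set
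\begin{equation}
\beta=\dim\cN_0-\dim\cN_A-\dim\cN_{A^c}-d .
\label{b3}
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold and let $0<\alpha\leq\infty$. There is $\theta>0$, depending only on $\alpha$, such that
\begin{equation}
\Bigl\lvert S_\alpha-\sum_{i=1}^d\sigma_\alpha(s_i)\log L-\frac\beta2\log\log L\Bigr\rvert
\leq C\cE_L,\qquad \cE_L=1+\int_1^L\eps(t)^\theta\,\frac{dt}t .
\label{b4}
\end{equation}
In particular, \eqref{a4} always holds, and \eqref{a5} holds if $\eps(t)=O(t^{-\delta})$ for some $\delta>0$. Moreover, for every $\nu>1$,
\begin{equation}
\lim_{L\to\infty}\frac{\#\{i:\nu_i>\nu\}}{\log L}=\frac1{\pi^2}\sum_{i=1}^d\arsinh\frac{s_i}{\sqrt{\nu^2-1}} .
\label{b5}
\end{equation}
\end{theorem}

\section{The outline of the proof}\label{sec.c}

\subsection{The strategy}
Call a non-decreasing function $\f\in C[0,\infty)\cap C^2(0,\infty)$ \emph{admissible} if $\f(0)=0$, if $\f(y)-\log y$ has bounded variation on $[1,\infty)$, and if for some $q\in(0,1)$
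\begin{equation}
\f'(y)+y\abs{\f''(y)}\leq C\min\{y^{q-1},y^{-1}\},\qquad y>0 .
\label{c1}
\end{equation}
We fix such $\f$ and $q$, put $\theta=q/160$, and write
$$
\Phi(X)=\sum_n\f(\mathsf s_n(X)),\qquad X\in\Sch_q .
$$
This functional is stable under both additive and multiplicative perturbations.

\begin{lemma}\label{l1}
Let $Y,Y'\in\Sch_q$ and $X-I\in\Sch_1$. Then
\begin{align}
\abs{\Phi(Y)-\Phi(Y')}&\leq C\norm{Y-Y'}_q^q,\label{c2}\\
\max\{\Phi(XY),\Phi(YX)\}&\leq\Phi(Y)+C\norm{X-I}_1.\label{c3}
\end{align}
\end{lemma}

We shall express the entropy through $\Phi(D^{(0)})$ for a certain commutator $D^{(0)}$, and then make two replacements $D^{(0)}\to D^{(1)}\to D^{(2)}$. The first changes $\Phi$ by $O(1)$ and the second by $O(\cE_L)$. The value $\Phi(D^{(2)})$ can be computed up to $O(1)$.

\subsection{The commutator $D^{(0)}$}
Let $x^l$ be real normal modes:
$$
Kx^l=\omega_l^2Mx^l,\qquad x^l\cdot Mx^{l'}=\delta_{ll'} .
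$$
Let $\Pi_0$ be the orthogonal projection of $\R^\cC$ onto $\cN_0$, and let $K_0^+$ be the pseudoinverse of $K_0$. Put
\begin{equation}
u_l=\log(1/\omega_l),\qquad w_l=\omega_l^{-1/2}\Pi_0x^l_\cC+\omega_l^{-3/2}K_0x^l_\cC\in\R^\cC .
\label{c4}
\end{equation}
Denote by $\cH$ the $\ell^2$ space over the indices $l$.

\begin{lemma}\label{l2}
Let $D^{(0)}=V-V^*$ in $\cH$, where
\begin{equation}
V_{ll'}=F(u_l-u_{l'})\,w_l\cdot(I-\Pi_0)\chi\Pi_0w_{l'}
+\frac{w_l\cdot(I-\Pi_0)\chi K_0^+w_{l'}}{e^{u_l}+e^{u_{l'}}} .
\label{c5}
\end{equation}
Then $\Phi(D^{(0)})=2\sum_i\f\bigl((\nu_i^2-1)^{1/2}\bigr)$.
\end{lemma}

\subsection{The spectral measure of the junction}
Consider the matrix valued measure $\mu=\sum_lw_lw_l^{T}\delta_{u_l}$ on $\R$. We show that it is close to a multiple of the Lebesgue measure on most of $(0,\log L)$. Define symmetric operators $Q>0$ on $\cN_0$ and $Q'\geq0$ on $\cN_0^\perp$ by
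$$
a\cdot Qa=\abs{Wa}^2,\qquad b\cdot Q'b=\abs{(I-\Pi)Wb}^2,
$$
and put
\begin{equation}
\Sigma=\tfrac2\pi\,(Q^{-1}\oplus Q').
\label{c6}
\end{equation}
Let $\cN_1=\Ran Q'$ and $\cN_2=\Ker Q'$, with orthogonal projections $\Pi_1$ and $\Pi_2$. Then $\R^\cC=\cN_0\oplus\cN_1\oplus\cN_2$, and $\Sigma$ is positive definite on $\cN_{01}=\cN_0\oplus\cN_1$.

For a sequence $g=(g_l)$ and $n\in\Z$, write
$$
\abs g_n^2=\sum_{l:\,n\leq u_l<n+1}\abs{g_l}^2,
\qquad
\delta_n=\sup_{n\leq u\leq n+1}\norm{\mu([n,u))-(u-n)\Sigma}.
$$

\begin{lemma}\label{l3}
\begin{enumerate}[\rm(i)]
\item We have $\abs w_n=0$ for $n>\log(C_0L)$, and for all $n\in\Z$
$$
\abs w_n\leq C\min\{1,e^{n/2}\},\quad
\abs{(I-\Pi_0)w}_n\leq C\min\{1,e^{3n/2}\},\quad
\abs{\Pi_2w}_n\leq Ce^{-\abs n/2}.
$$
\item For $0\leq n\leq\log L$ we have $\delta_n\leq C(\eps(e^n)+e^n/L)^{1/40}$.
\item There is an integer $n_0\geq1$, independent of $L$, with the following property. Put $n_1=\lfloor\log L\rfloor-n_0$ and $\cI=\{n_0,\dots,n_1\}$. Then
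\begin{align}
\abs{w\cdot z}_n&\geq c\abs z,&&n\in\cI,\ z\in\cN_{01},\label{c7}\\
\sum_{n\leq n_0}\abs{w\cdot z}_n^2&\geq c\abs z^2,&&z\in\R^\cC.\label{c8}
\end{align}
\end{enumerate}
\end{lemma}

\subsection{Separating the long-range part: $D^{(0)}\to D^{(1)}$}
Let $[u]$ be the element of $\cI$ nearest to $\lfloor u\rfloor$. Define
$$
U:\cN_2\oplus\bigoplus_{n\in\cI}\cN_{01}\to\cH,\qquad
(U(b,z))_l=w_l\cdot(b+z_{[u_l]}).
$$
On the domain of $U$, let $\cK=\cK_+-\cK_+^*$, where
$$
(b,z)\cdot\cK_+(b',z')=\sum_{n<n'}z_n\cdot\Pi_1\chi\Pi_0z'_{n'}+\sum_{n'}b\cdot\chi\Pi_0z'_{n'} .
$$
This operator carries the non-decaying part of $F$.

To describe the rest, expand in a Taylor series on each unit square $[n,n+1)\times[n',n'+1)$:
$$
F(u-u')-\1_{n<n'}=\sum_{i,i'\geq0}F^{nn'}_{ii'}\,(u-n-\tfrac12)^i(u'-n'-\tfrac12)^{i'} .
$$
We have $\abs{1+e^v}\geq c(1+\abs{e^v})$ for $\abs{\Im v}\leq3$. Cauchy's estimate on a bidisc of radius $3/2$ therefore gives $\abs{F^{nn'}_{ii'}}\leq Ce^{-\abs{n-n'}}(2/3)^{i+i'}$.

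In $\bigoplus_{n\in\cI}\ell^2(\Z_{\geq0},\cN_{01})$, let $\cL_+$ have the matrix entries $F^{nn'}_{ii'}\Pi_1\chi\Pi_0$, and put $\cL=\cL_+-\cL_+^*$. By the Schur test, $\norm\cL\leq C$. Let $R=\bigoplus_{n\in\cI}R_n$ act from this space to $\cH$ by
$$
(R_nz)_l=\1_{[n,n+1)}(u_l)\sum_{i\geq0}(u_l-n-\tfrac12)^i\,w_l\cdot z_i .
$$
We set
$$
D^{(1)}=U\cK U^*+R\cL R^* .
$$

\begin{lemma}\label{l4}
We have $D^{(0)}-D^{(1)}=O_q(1)$.
\end{lemma}

\subsection{Replacing $\mu$ by the Lebesgue measure: $D^{(1)}\to D^{(2)}$}
Let $\Delta=[n_0,n_1+1)$ and $\wt\cH=\cN_2\oplus L^2(\Delta,\cN_{01})$. Define $\wt U$ and $\wt R=\bigoplus\wt R_n$ on the same domains as $U$ and $R$, with values in $\wt\cH$, by
\begin{align*}
\wt U(b,z)&=\bigl(b,\ \Sigma^{1/2}z_{\lfloor u\rfloor}\bigr),\\
\wt R_nz&=\Bigl(0,\ \1_{[n,n+1)}(u)\sum_{i\geq0}(u-n-\tfrac12)^i\,\Sigma^{1/2}z_i\Bigr).
\end{align*}
We set $D^{(2)}=\wt U\cK\wt U^*+\wt R\cL\wt R^*$.

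\begin{lemma}\label{l5}
We have $\abs{\Phi(D^{(1)})-\Phi(D^{(2)})}\leq C\cE_L$.
\end{lemma}

\subsection{Computing $\Phi(D^{(2)})$}
Let $\Lambda=\log L+O(1)$ be the length of $\Delta$.

\begin{lemma}\label{l6}
We have $\beta\geq0$ and
$$
\frac12\Phi(D^{(2)})=\frac\Lambda{\pi^2}\sum_{i=1}^d\int_0^\infty\f\Bigl(\frac{s_i}{\sinh x}\Bigr)dx+\frac\beta2\log\Lambda+O(1).
$$
\end{lemma}

\section{The functional $\Phi$ and the commutator}\label{sec.d}

\begin{proof}[Proof of Lemma~\ref{l1}]
Rotfel'd's inequality \cite{Ro} states that if $g$ is concave and non-decreasing with $g(0)=0$, then $Y\mapsto\sum_ng(\mathsf s_n(Y))$ is subadditive on compact operators. Hence
$$
\Bigl\lvert\sum_ng(\mathsf s_n(Y))-\sum_ng(\mathsf s_n(Y'))\Bigr\rvert\leq\sum_ng(\mathsf s_n(Y-Y')).
$$
By \eqref{c1}, for large $C_1$ this applies both to $g(y)=\f(y)+C_1y^q$ and to $g(y)=C_1y^q$. Both functions are bounded by $Cy^q$, and \eqref{c2} follows.

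For \eqref{c3}, put $X_1=\max\{\abs X,1\}$. Then $\mathsf s_n(X_1Y)$ dominates both $\mathsf s_n(XY)$ and $\mathsf s_n(Y)$, and $X_1Y$ has the same rank as $Y$. We use the bound $y\f'(y)\leq C$ and Horn's inequality
$$
\prod_{n\leq k}\mathsf s_n(X_1Y)\leq\prod_{n\leq k}\mathsf s_n(X_1)\mathsf s_n(Y),
$$
see \cite[Chapter II]{GK}. They give
$$
\Phi(XY)-\Phi(Y)\leq C\sum_{n:\,\mathsf s_n(Y)>0}\log\frac{\mathsf s_n(X_1Y)}{\mathsf s_n(Y)}\leq C\sum_n\log\mathsf s_n(X_1).
$$
Since $\mathsf s_n(X_1)\leq1+\mathsf s_n(X-I)$, the last sum is at most $\norm{X-I}_1$. For $YX$, take adjoints.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
The operator $P=\Omega^{1/2}\chi\Omega^{-1/2}$ is idempotent. With respect to $\Ran P\oplus(\Ran P)^\perp$ we therefore have
$$
P=\begin{pmatrix}I&Y\\0&0\end{pmatrix},\qquad P-P^*=\begin{pmatrix}0&Y\\-Y^*&0\end{pmatrix}
$$
for some $Y$. The non-zero eigenvalues of $PP^*=\Omega^{1/2}\chi\Omega^{-1}\chi\Omega^{1/2}$ are the $\nu_i^2$. They are also the eigenvalues of $I+YY^*$. Thus $\Phi(P-P^*)=2\sum_i\f((\nu_i^2-1)^{1/2})$.

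In the orthonormal basis $M^{1/2}x^l$, the entries of $P-P^*$ are
$$
\frac{(\omega_l^2-\omega_{l'}^2)\,x^l\cdot M\chi x^{l'}}{\sqrt{\omega_l\omega_{l'}}\,(\omega_l+\omega_{l'})}
=\frac{K_0x^l_\cC\cdot\chi x^{l'}_\cC-\chi x^l_\cC\cdot K_0x^{l'}_\cC}{\sqrt{\omega_l\omega_{l'}}\,(\omega_l+\omega_{l'})},
$$
because $K-K_0$ commutes with $\chi$. By \eqref{c4},
\begin{equation}
K_0x^l_\cC=\omega_l^{3/2}(I-\Pi_0)w_l,\qquad x^l_\cC=\omega_l^{1/2}\Pi_0w_l+\omega_l^{3/2}K_0^+w_l .
\label{d1}
\end{equation}
Substituting these expressions gives the matrix $V-V^*$.
\end{proof}

\section{The spectral measure of the junction}\label{sec.e}

We first estimate a Green's function at frequencies of order $1/\lambda$. Here $\lambda_0\leq\lambda\leq L$, where $\lambda_0$ is a large constant. Put
$$
\kappa=\eps(\lambda)+\lambda/L,\qquad\text{so that}\qquad 1/\lambda\leq\kappa\leq C .
$$
Let $\zeta$ lie in the first quadrant, with $\zeta^2=E+i\eta$, $1/16\leq E\leq2$, $0<\eta\leq1$. Then $\Im\zeta\geq\eta/4$. For real $a\in\cN_0$ and $b\in\cN_0^\perp$ of norm at most one, set
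$$
T=\lambda K-\zeta^2\lambda^{-1}M,\qquad f=a+\lambda K_0b,\qquad G=f\cdot T^{-1}f,
$$
where $f$ is extended by zero outside $\cC$.

\begin{lemma}\label{l7}
We have
$$
\Im G=\Im\bigl(i\zeta^{-1}a\cdot Q^{-1}a+i\zeta\,b\cdot Q'b\bigr)+O(\eta^{-9}\kappa).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: one lead.} We omit the index $j$ and view the lead as a string in its natural coordinate, as in \cite{KK}. Put
$$
t_n=\frac Z\lambda\sum_{i=1}^n\frac1{k_i},\qquad \mathfrak m=\frac1{Z\lambda}\sum_{n=1}^Lm_n\delta_{t_n}.
$$
Identify $(x_n)_{n=0}^L$ with the piecewise linear function on $[0,t_L]$ such that $x(t_n)=x_n$.

By Assumption~\ref{ass}(3), we have $t_L\geq cL/\lambda$ and $n+1\leq C\lambda(1+t_n)$. Since $\bar m/Z=Z\bar r$, for $t_n\leq t<t_{n+1}$ we obtain
\begin{equation}
\abs{\mathfrak m((0,t])-t}\leq C\lambda^{-1}(n+1)\eps(n+1)\leq C(1+t)\eps(\lambda).
\label{e1}
\end{equation}
The second inequality uses the monotonicity of $\eps(t)$ and of $t\eps(t)$.

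Let $\psi(t)=\sin(\zeta(t_L-t))/\sin(\zeta t_L)$. Writing the sines as exponentials, we find
\begin{equation}
\abs{\psi(t)}+\abs{\psi'(t)}\leq C\eta^{-1}e^{-\eta t/4},\qquad
\abs{\psi'(0)-i\zeta}\leq C\eta^{-1}\lambda/L .
\label{e2}
\end{equation}
If $y_n=\psi(t_n)$, the contribution of the lead to $x\cdot Ty$ is exactly
\begin{equation}
Z\Bigl(\int_0^{t_L}x'\psi'\,dt-\zeta^2\int x\psi\,d\mathfrak m\Bigr)
=Z\Bigl(\int_0^{t_L}x'\,\Theta\,dt+x(0)\bigl(\Theta(0)-\psi'(0)\bigr)\Bigr),
\label{e3}
\end{equation}
where
$$
\Theta(t)=\psi'(t)-\zeta^2\int_{(t,t_L]}\psi\,d\mathfrak m
=\psi'(t_L)-\zeta^2\int_{(t,t_L]}\psi(t')\,(d\mathfrak m(t')-dt').
$$
Integrate by parts in the last integral and use $\psi(t_L)=0$, \eqref{e1} and \eqref{e2}. This gives $\abs{\Theta(t)}\leq C\eta^{-3}\kappa e^{-\eta t/8}$. Consequently \eqref{e3} equals
\begin{equation}
-i\zeta Zx(0)+O\bigl(\eta^{-4}\kappa\,(\abs{x(0)}+\norm{x'}_{L^2})\bigr).
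\label{e4}
\end{equation}

\emph{Step 2: a trace inequality.} For a vector $x$ on the whole system, put
$$
\norm x_\lambda^2=\lambda\,\bar x\cdot Kx+\lambda^{-1}\bar x\cdot Mx,\qquad
\abs x_*=\abs{x_\cC}+\sum_j\norm{x_j'}_{L^2}.
$$
Each lead contributes $Z(\norm{x'}_{L^2}^2+\int\abs x^2d\mathfrak m)$ to $\norm x_\lambda^2$. For $n=\lfloor\lambda\rfloor$ we have $t_n\leq C$ and $\mathfrak m((0,t_n])\geq c$, provided that $\lambda_0$ is large. Averaging the inequality $\abs{x(0)}\leq\abs{x(t)}+t^{1/2}\norm{x'}_{L^2}$ over $(0,t_n]$ with respect to $\mathfrak m$ gives $\abs{Wx_\cC}\leq C\norm x_\lambda$. By Assumption~\ref{ass}(2) and the injectivity of $W$ on $\cN_0$, we conclude that
\begin{equation}
\abs{(I-\Pi_0)x_\cC}\leq C\lambda^{-1/2}\norm x_\lambda,\qquad \abs x_*\leq C\norm x_\lambda .
\label{e5}
\end{equation}

\emph{Step 3: an approximate solution.} Let $b_0\in b+\cN_0$ be the vector with $Wb_0=(I-\Pi)Wb$. Define $y$ by
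$$
y_\cC=b_0+i\zeta^{-1}Q^{-1}a,\qquad y_{j,n}=y_{j,0}\,\psi_j(t_{j,n}),
$$
and by $y=0$ at the remote sites. Then $K_1y=0$, $K_0y_\cC=K_0b$ and $\abs y_*\leq C\eta^{-3/2}$. The masses of the junction contribute $O(\lambda^{-1}\abs{x_\cC})$ to $x\cdot Ty$. Hence, by \eqref{e4}, the residual $\rho=f-Ty$ satisfies
\begin{equation}
x\cdot\rho=x_\cC\cdot(a+i\zeta W^*Wy_\cC)+O(\eta^{-4}\kappa\abs x_*)
\label{e6}
\end{equation}
for all $x$. By the choice of $y_\cC$, the vector $a+i\zeta W^*Wy_\cC$ is orthogonal to $\cN_0$. So \eqref{e5} gives
$$
\abs{x\cdot\rho}\leq C(\lambda^{-1/2}+\eta^{-4}\kappa)\norm x_\lambda .
$$
We have $(\xi^2+1)/\abs{\xi^2-\zeta^2}\leq C/\eta$ for real $\xi$. Expanding in normal modes, we deduce that $\abs{\rho\cdot T^{-1}\rho}\leq C\eta^{-9}\kappa$.

Since $T$ is symmetric, $G=f\cdot y+y\cdot\rho+\rho\cdot T^{-1}\rho$. Taking $x=y$ in \eqref{e6}, we obtain
\begin{align*}
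G&=\lambda\,b\cdot K_0b+2a\cdot y_\cC+i\zeta\,Wy_\cC\cdot Wy_\cC+O(\eta^{-9}\kappa)\\
&=\lambda\,b\cdot K_0b+2a\cdot b_0+i\zeta^{-1}a\cdot Q^{-1}a+i\zeta\,b\cdot Q'b+O(\eta^{-9}\kappa).
\end{align*}
The first two terms in the last line are real.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
Put $\xi_l=\lambda\omega_l$. By \eqref{d1},
$$
G=\int\frac{d\tau(E')}{E'-\zeta^2},\qquad
\tau=\sum_l\xi_l\,\bigl((a+\xi_lb)\cdot w_l\bigr)^2\,\delta_{\xi_l^2}.
$$
Lemma~\ref{l7} with $E=\eta=1$ yields
\begin{equation}
\int(1+E^2)^{-1}d\tau(E)\leq C .
\label{e7}
\end{equation}

(i) The vanishing of $\abs w_n$ for $n>\log(C_0L)$ is Assumption~\ref{ass}(4). For $\log\lambda_0\leq n\leq\log(C_0L)$, the bound $\abs w_n\leq C$ follows from \eqref{e7} with $\lambda=\min\{e^n,L\}$. For $n<\log\lambda_0$, the first two bounds follow from \eqref{c4} and the identity $\sum_lx^l(x^l)^T=M^{-1}$.

It remains to estimate $\Pi_2w_l$ for $\omega_l\leq1$. If $b\in\cN_2$, then the vector $b_0\in b+\cN_0$ defined above vanishes at the terminals. The eigenvalue equation then gives
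$$
b\cdot K_0x^l_\cC=b_0\cdot K_0x^l_\cC=\omega_l^2\,b_0\cdot Mx^l_\cC .
$$
By \eqref{d1} it follows that $\abs{\Pi_2w_l}\leq C\omega_l\abs{w_l}$, which suffices.

(ii) By (i), we may assume that $\lambda=e^n\geq\lambda_0$ and that $\kappa$ is small. Let
$$
d\tau_0(E)=\pi^{-1}\bigl(E^{-1/2}a\cdot Q^{-1}a+E^{1/2}b\cdot Q'b\bigr)dE .
$$
Let $g$ be supported in $[1/16,2]$, with $0\leq g\leq1$ and Lipschitz constant $\ell\geq1$. The Poisson integral of $g$ at height $\eta$ differs from $g(E)$ by at most $C\ell\eta^{1/2}(1+E^2)^{-1}$. Since $\pi^{-1}\Im G$ is the Poisson integral of $\tau$, Lemma~\ref{l7} and \eqref{e7} give
$$
\Bigl\lvert\int g\,d(\tau-\tau_0)\Bigr\rvert\leq C(\ell\eta^{1/2}+\eta^{-9}\kappa).
$$
Take $\eta=\kappa^{1/10}$ and $\ell=\kappa^{-1/40}$, and approximate the indicator of an interval from above and below. Since $\tau\geq0$, the measures $\tau$ and $\tau_0$ differ by at most $C\kappa^{1/40}$ on every subinterval of $[e^{-2},1]$.

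Change variables by $E=\xi^2$, $\xi=e^{n-u}$. The measures $\tau$ and $\tau_0$ become
$$
\xi\,(a+\xi b)\cdot d\mu(u)\,(a+\xi b)\qquad\text{and}\qquad \xi\,(a+\xi b)\cdot\Sigma(a+\xi b)\,du .
$$
Polarize in $(a,b)$ and remove the weights $\xi$, $\xi^2$, $\xi^3$ by integration by parts. This proves (ii).

(iii) By (ii), we can make $\delta=\max_{n\in\cI}\delta_n$ as small as we please by choosing $n_0$ large. This gives \eqref{c7}.

Denote the left side of \eqref{c8} by $\Gamma^2$, and write $z=a+b$ with $a\in\cN_0$, $b\in\cN_0^\perp$. In the rest of this proof the constants do not depend on $n_0$. The term $n=n_0$ alone shows that
\begin{equation}
\abs a^2\leq C(\Gamma^2+\delta\abs z^2).
\label{e8}
\end{equation}
Next, put $v=K_0b$. By \eqref{d1} and Assumption~\ref{ass}(2),
\begin{align*}
\sum_l\omega_l^3(b\cdot w_l)^2&=v\cdot M^{-1}v\geq c\abs b^2,\\
\sum_l\omega_l^5(b\cdot w_l)^2&=v\cdot M^{-1}KM^{-1}v\leq C\abs b^2 .
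\end{align*}
The second line controls the high frequencies in the first sum, and (i) controls the low frequencies. Hence there is a constant $n_*$ such that $\sum_{\abs{u_l}\leq n_*}(b\cdot w_l)^2\geq c\abs b^2$. If $n_0\geq n_*$, it follows that $\abs b\leq C(\Gamma+\abs a)$. Together with \eqref{e8}, this gives \eqref{c8} once $\delta$ is small.
\end{proof}

\section{Separating the long-range part}\label{sec.f}

\begin{proof}[Proof of Lemma~\ref{l4}]
We use the following estimate. Let $\gamma(u,u')$ be a function whose restriction to each square $[n,n+1)\times[n',n'+1)$ extends analytically to the concentric bidisc of radius $3/2$, and is bounded there by $\gamma_{nn'}$. Let $g_l,g'_l\in\R^\cC$. Then the matrix $X_{ll'}=\gamma(u_l,u_{l'})\,g_l\cdot g'_{l'}$ satisfies
\begin{equation}
\norm X_q^q\leq C\sum_{n,n'}\bigl(\gamma_{nn'}\abs g_n\abs{g'}_{n'}\bigr)^q .
\label{f1}
\end{equation}
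Indeed, the $(i,i')$ term of the Taylor series on one square gives a matrix of rank at most $\#\cC$ and norm at most $3^{-i-i'}\gamma_{nn'}\abs g_n\abs{g'}_{n'}$.

We apply \eqref{f1} three times, using Lemma~\ref{l3}(i).

For the second term of \eqref{c5} we have $\gamma_{nn'}\leq Ce^{-(n+n')/2}$, and this term involves only $(I-\Pi_0)w$. The summands in \eqref{f1} are at most $Ce^{-q(\abs n+\abs{n'})/2}$, so the term is $O_q(1)$.

In the first term of \eqref{c5}, write $I-\Pi_0=\Pi_1+\Pi_2$. In the part containing $\Pi_2$, replace $F$ by $1$. The error has $\gamma_{nn'}\leq C\min\{1,e^{n-n'}\}$, and the sum in \eqref{f1} is at most $C\sum_n(1+\abs n)e^{-q\abs n/2}$.

In the part containing $\Pi_1$, write
$$
F(u-u')=\1_{[u]<[u']}+\gamma(u,u').
$$
The indicator, together with the $\Pi_2$ part just obtained, gives exactly $U\cK_+U^*$. The restriction of $\gamma$ to the squares with $n,n'\in\cI$ gives exactly $R\cL_+R^*$. On the remaining squares we have $\gamma_{nn'}\leq Ce^{-\abs{n-n'}}$, except when $n,n'\leq n_0$ or $n,n'\geq n_1$, where $\gamma_{nn'}\leq C$. Since
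$$
\sum_{n\leq n_0}\abs w_n^q+\sum_{n\geq n_1}\abs w_n^q\leq C,
$$
these squares contribute $O_q(1)$.
\end{proof}

\section{Replacing $\mu$ by the Lebesgue measure}\label{sec.g}

\begin{proof}[Proof of Lemma~\ref{l5}]
\emph{Step 1: $U$ and $\wt U$ are uniformly bounded and bounded below.} For $\wt U$ this is clear. For $U$, the upper bound follows from Lemma~\ref{l3}(i). For the lower bound, \eqref{c8} gives $\abs b+\abs{z_{n_0}}\leq C\norm{U(b,z)}$. For the other $n\in\cI$, \eqref{c7} and Lemma~\ref{l3}(i) give
$$
\abs{z_n}\leq C\bigl(\abs{U(b,z)}_n+e^{-n/2}\abs b\bigr).
$$
It remains to square and sum over $n$.

\emph{Step 2: a common Hilbert space.} By Lemma~\ref{l3}(i), the operators $R_n$ and $\wt R_n$ are uniformly bounded in $\Sch_{q/2}$. The $(i,i')$ entries of $R_n^*R_n$ and $\wt R_n^*\wt R_n$ are the integrals of $(u-n-\frac12)^{i+i'}$ over $[n,n+1)$ with respect to $\mu$ and $\Sigma\,du$, compressed to $\cN_{01}$. Integration by parts shows that they differ by at most $3\cdot2^{-i-i'}\delta_n$. Therefore
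$$
\bigl\lVert\abs{R_n}-\abs{\wt R_n}\bigr\rVert\leq\norm{R_n^*R_n-\wt R_n^*\wt R_n}^{1/2}\leq C\delta_n^{1/2}.
$$
Using $\norm Y_q^q\leq\norm Y^{q/2}\norm Y_{q/2}^{q/2}$ and Lemma~\ref{l3}(ii), we obtain
\begin{equation}
\bigl\lVert\abs R-\abs{\wt R}\bigr\rVert_q^q\leq C\sum_{n\in\cI}\delta_n^{q/4}\leq C\cE_L .
\label{g1}
\end{equation}

The polar decompositions of $R$ and $\wt R$ embed the closures of their ranges isometrically into their common domain. Adjoin to this domain the orthogonal complements of the two ranges. We obtain a Hilbert space containing both $\cH$ and $\wt\cH$, in which $R=\abs R$ and $\wt R=\abs{\wt R}$. We regard $D^{(1)}$ and $D^{(2)}$ as operators in this space; this does not change $\Phi$.

By \eqref{g1}, $R-\wt R=O_q(\cE_L)$. On the components $z_n$ with $n_0<n<n_1$, the operators $U$ and $\wt U$ are the restrictions of $R$ and $\wt R$ to the coordinates with $i=0$. The remaining components span a space of bounded dimension. Hence also $U-\wt U=O_q(\cE_L)$.

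\emph{Step 3: the congruence.} The norm of $\cK$ need not be bounded, so we do not estimate $D^{(1)}-D^{(2)}$. Instead we put
$$
X=I+(\wt U-U)(U^*U)^{-1}U^* .
$$
Then $XU=\wt U$ exactly. By Steps 1 and 2, $\norm X\leq C$ and $X-I=O_q(\cE_L)$. It follows that $\norm{X-I}_1\leq C\cE_L$ and $XR-\wt R=O_q(\cE_L)$. Since $\norm\cL\leq C$,
$$
XD^{(1)}X^*=\wt U\cK\wt U^*+(XR)\cL(XR)^*=D^{(2)}+O_q(\cE_L).
$$
Lemma~\ref{l1} now gives $\Phi(D^{(2)})\leq\Phi(D^{(1)})+C\cE_L$. Exchanging $(U,R)$ and $(\wt U,\wt R)$ gives the opposite inequality.
\end{proof}

\section{Computing $\Phi(D^{(2)})$}\label{sec.h}

We translate $\Delta$ to $(0,\Lambda)$. Let $F_\Lambda$ be the operator in $L^2(0,\Lambda)$ with the kernel $F(u-u')$.

\begin{lemma}\label{l8}
For every fixed $t>0$,
$$
\Phi(tF_\Lambda)=\frac\Lambda{\pi^2}\int_0^\infty\f\Bigl(\frac{\pi t}{\sinh x}\Bigr)dx+O(1),\qquad\Lambda\to\infty .
$$
\end{lemma}

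\begin{proof}
\emph{Step 1: an antiperiodic operator.} Write
$$
F(u)=\tfrac12-\tfrac12\sign u+F_1(u),\qquad F_1(u)=\frac{\sign u}{1+e^{\abs u}} .
$$
Let $B$ be the operator in $L^2(0,\Lambda)$ with the kernel
$$
-\tfrac12\sign(u-u')+\sum_{k\in\Z}(-1)^kF_1(u-u'+k\Lambda).
$$
This is a convolution with an antiperiodic function. Its eigenfunctions are $e^{i\xi u}$, where $\xi\in\Xi=\frac{2\pi}\Lambda(\Z+\frac12)$, and its eigenvalues are
$$
\frac i\xi-2i\int_0^\infty\frac{\sin\xi u}{1+e^u}\,du=\frac{i\pi}{\sinh\pi\xi}.
$$
Thus
$$
\Phi(tB)=2\sum_{\xi\in\Xi,\ \xi>0}\f(\pi t/\sinh\pi\xi).
$$
By admissibility, the summand is $\log_+(1/\xi)$ plus an integrable function of bounded variation on $(0,\infty)$. For the latter function, the sum differs from $\Lambda/2\pi$ times the integral by $O(1)$. The same holds for $\log_+(1/\xi)$, because Stirling's formula gives
$$
\sum_{k\geq0}\log_+\frac y{k+1/2}=y+O(1).
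$$
This proves the asserted formula with $B$ in place of $F_\Lambda$.

\emph{Step 2: the rank one correction.} Let $P=\langle\cdot,1\rangle1$, where $1$ is the constant function. The proof of \eqref{f1} applies equally to the Lebesgue measure. It shows that the terms with $k\neq0$ in the kernel of $B$ contribute $O_q(1)$. So $F_\Lambda=B+\frac12P+O_q(1)$. By \eqref{c2}, it suffices to prove that
$$
\Phi(Y)=\Phi(tB)+O(1),\qquad Y=tB+\tfrac t2P .
$$

Write $\f(y)=\frac12\log(1+y^2)+g(y)$. Then $g(0)=0$ and $g$ has bounded variation on $[0,\infty)$. The counting functions of the singular values of $Y$ and $tB$ differ by at most one. So the contributions of $g$ differ by at most the total variation of $g$.

For the logarithm, we use $B^*=-B$ and a rotation of the two components:
\begin{align*}
\det(I+Y^*Y)&=\det\begin{pmatrix}I&Y\\-Y^*&I\end{pmatrix}
=\det\begin{pmatrix}I+tB&-\frac t2P\\ \frac t2P&I-tB\end{pmatrix}\\
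&=\det(I+t^2B^*B)\Bigl(1+\frac{t^2}4\abs{\langle(I+tB)^{-1}1,1\rangle}^2\Bigr).
\end{align*}
Finally,
$$
\langle(I+tB)^{-1}1,1\rangle=\frac4\Lambda\sum_{\xi\in\Xi}\frac1{\xi^2\,(1+\pi^2t^2/\sinh^2\pi\xi)}=O(1),
$$
since the summand is at most $C\min\{1,\xi^{-2}\}$. Hence the ratio of the two determinants lies between $1$ and $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l6}]
Summing the Taylor series in the definition of $\cL$, we get $D^{(2)}=\wt V-\wt V^*$. Here
\begin{gather*}
\wt V:L^2((0,\Lambda),\cN_0)\to\cN_2\oplus L^2((0,\Lambda),\cN_1),\qquad
\wt Vg=\Bigl(A_2\int_0^\Lambda g\,du,\ A_1F_\Lambda g\Bigr),\\
A_1=\Sigma^{1/2}\Pi_1\chi\Sigma^{1/2}\big|_{\cN_0},\qquad A_2=\Pi_2\chi\Sigma^{1/2}\big|_{\cN_0}.
\end{gather*}
The domain and the target of $\wt V$ are orthogonal subspaces of $\wt\cH$, so $\Phi(D^{(2)})=2\Phi(\wt V)$.

\emph{The singular values of $A_1$.} For $a\in\cN_0$, the definitions of $Q$ and $Q'$ give
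$$
\abs{Q^{1/2}a}=\abs{Wa},\qquad \abs{A_1Q^{1/2}a}=\tfrac2\pi\abs{(I-\Pi)\chi'Wa}.
$$
So $A_1$ has the same non-zero singular values as $\frac2\pi(I-\Pi)\chi'\Pi$. The operators $(I-\Pi)\chi'\Pi$ and $(I-\chi')\Pi\chi'$ have the same non-zero singular values, namely those of $[\Pi,\chi']$ with half the multiplicity. By \eqref{b2}, the non-zero singular values of $A_1$ are therefore $s_1/\pi,\dots,s_d/\pi$.

\emph{The rank of $A_2$ on $\Ker A_1$.} Let $P_1$ be the orthogonal projection of $\cN_0$ onto $\Ker A_1$. For $a\in\cN_0$, we have $\chi a\in\cN_0$ exactly when $a\in\cN_A\oplus\cN_{A^c}$. Hence $\Ker A_1\cap\Ker A_2$ has dimension $\dim\cN_A+\dim\cN_{A^c}$. Since $\dim\Ker A_1=\dim\cN_0-d$, we get $\rank A_2P_1=\beta$. In particular, $\beta\geq0$.

\emph{Decoupling.} Write $A_2=A_2P_1+A_3A_1$ with some $A_3:\cN_1\to\cN_2$. Multiply $\wt V$ on the left by
$$
X:(b,g)\mapsto\Bigl(b-A_3\int_0^1g\,du,\ g\Bigr).
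$$
We have $\norm{X^{\pm1}-I}_1\leq C$, so $\Phi(X\wt V)=\Phi(\wt V)+O(1)$ by \eqref{c3}. Since $\int_0^1F(u-u')\,du=1+O(e^{-u'})$, the map $g\mapsto\int_0^\Lambda g-\int_0^1F_\Lambda g$ has bounded rank and bounded norm. Up to $O_q(1)$, the operator $X\wt V$ is therefore
$$
g\mapsto\Bigl(A_2P_1\int_0^\Lambda g\,du,\ A_1F_\Lambda g\Bigr).
$$
This is the orthogonal sum of two operators. The first has $\beta$ non-zero singular values, each a fixed multiple of $\sqrt\Lambda$, and contributes $\frac\beta2\log\Lambda+O(1)$. The second contributes $\sum_i\Phi(s_iF_\Lambda/\pi)$, which is given by Lemma~\ref{l8}.
\end{proof}

\section{Putting it all together: proof of Theorem~\ref{thm}}\label{sec.i}

By Lemmas~\ref{l1}, \ref{l2}, \ref{l4}, \ref{l5} and \ref{l6}, every admissible $\f$ satisfies
\begin{equation}
\sum_i\f\bigl((\nu_i^2-1)^{1/2}\bigr)
=\frac{\log L}{\pi^2}\sum_{i=1}^d\int_0^\infty\f\Bigl(\frac{s_i}{\sinh x}\Bigr)dx+\frac\beta2\log\log L+O(\cE_L).
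\label{i1}
\end{equation}
Note that $\cE_L=o(\log L)$, and that $\cE_L=O(1)$ if $\eps$ decays like a power.

\emph{Step 1: the entropies.} The function $\f(y)=h_\alpha(\sqrt{1+y^2})$ is increasing and vanishes at zero. As $y\to0$, the quantities $y\f'(y)$ and $y^2\f''(y)$ are $O(y^{2\min\{\alpha,1\}}\abs{\log y})$. Near infinity, $\f(y)-\log y$ is an analytic function of $1/y$. So $\f$ is admissible with $q=\min\{\alpha,1/2\}$, and \eqref{i1} becomes \eqref{b4}.

\emph{Step 2: the counting function.} Let $g$ be smooth and non-decreasing, equal to $0$ near the origin and to $1$ near infinity. Both $\frac12\log(1+y^2)$ and $\frac12\log(1+y^2)+g(y)$ are admissible. Apply \eqref{i1} to these two functions and subtract. Approximating the indicator of $(\sqrt{\nu^2-1},\infty)$ by such $g$ from above and below gives \eqref{b5}. \qed

\medskip
It remains to confirm the values of $\sigma_\alpha$ quoted in the Introduction; compare \cite{PE}. In \eqref{a4}, integrate by parts and substitute $\nu=\coth v$, so that $h_1'(\nu)=v$. This gives
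$$
\pi^2\sigma_1(s)=\int_0^\infty\frac{v\,\arsinh(s\sinh v)}{\sinh^2v}\,dv .
$$
Hence $\sigma_1(0)=0$ and $\sigma_1'(0)=1/4$. One more integration by parts gives $\pi^2\sigma_1''(s)=(1-s^2)^{-1}\log s$ for $0<s<1$. The function $c_{\rm eff}/6$ from \eqref{a3} satisfies the same three relations, so the two coincide. The value $\sigma_\alpha(1)=\frac1{12}(1+\frac1\alpha)$ follows by integrating
$$
(\alpha-1)h_\alpha(\coth x)=\log(1-e^{-2\alpha x})-\alpha\log(1-e^{-2x}).
$$

\section{Some applications}\label{sec.j}

\subsection{Junctions of random chains}
Fix a junction $(\cC,K_0)$ such that no non-zero vector in $\cN_0$ vanishes at all terminals. Attach the far end of each lead to a wall, that is, take $x\cdot K_1x=\sum_jk_{j,L+1}x_{j,L}^2$. Let $A$ be as in Assumption~\ref{ass}(1).

\begin{proposition}\label{pr1}
Suppose that for each $j$ the sequence $(m_{j,n},1/k_{j,n})_{n\geq1}$ is stationary and ergodic, with finite mean $(\bar m_j,\bar r_j)$. Then almost surely \eqref{a4} and \eqref{b5} hold. If each of these sequences is periodic, or is i.i.d.\ with a finite moment of some order $p>1$, then almost surely \eqref{a5} holds.
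\end{proposition}

\begin{proof}
Let $e_n$ be the maximum over $j$ of the left side of Assumption~\ref{ass}(3). By the ergodic theorem, $e_n\to0$ almost surely. The function
$$
\eps(t)=t^{-1}+\sup_ne_n\min\{1,n/t\}
$$
then has the required properties. It decays like a power in the periodic case. It also does so in the i.i.d.\ case, where we may take $p<2$ and the Marcinkiewicz--Zygmund law gives $e_n=O(n^{1/p-1})$.

Conditions (1) and (2) are clear. To check (4), apply the Cauchy--Schwarz inequality along a lead:
$$
x_{j,n}^2\leq\Bigl(\sum_{i=1}^{L+1}\frac1{k_{j,i}}\Bigr)\,x\cdot Kx\leq CL\,x\cdot Kx,\qquad 0\leq n\leq L .
$$
By the hypothesis on $\cN_0$, the same bound holds for $\abs{x_\cC}^2$. The total mass is $O(L)$, so $x\cdot Mx\leq CL^2\,x\cdot Kx$. Theorem~\ref{thm} now applies to almost every realization.
\end{proof}

\subsection{Interfaces and stars}
Suppose that the junction is a connected network of springs without pinning. Then $\cN_0$ consists of the constant vectors. Let $Z_A$ and $Z_{A^c}$ be the sums of the impedances of the leads in $A$ and outside $A$. If both are positive, then $d=1$, $\beta=0$ and
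$$
s_1=\frac{2\sqrt{Z_AZ_{A^c}}}{Z_A+Z_{A^c}},\qquad S_1=\frac{c_{\rm eff}(s_1)}6\log L+O(\cE_L).
$$
For $N=2$ this is the Sakai--Satoh formula for the interface between two media, which may be disordered.

If instead $A$ is a fixed non-empty set of non-terminal sites of the junction, then $d=0$ and $\beta=1$. In this case $S_\alpha=\frac12\log\log L+O(\cE_L)$.

\subsection{The random harmonic chain}
Let $(m_n,k_n)_{n\in\Z}$ be i.i.d.\ and positive, with $\mathbb E(m_0^p+k_0^{-p})<\infty$ for some $p>1$. Consider the chain on the sites $-L,\dots,L+1$ with fixed ends, and let $A$ be its right half. Take the bond $\{0,1\}$ as the junction. The two impedances are equal, so $s_1=1$. Therefore, almost surely,
$$
S_\alpha=\frac1{12}\Bigl(1+\frac1\alpha\Bigr)\log L+O(1).
$$

Now let $A=\{n:\abs n\leq L/2\}$. Take the two cut bonds as the junction, with four leads of length $\lfloor L/4\rfloor$, and declare the other sites remote. Then $d=2$, $s_1=s_2=1$ and $\beta=0$. Assume again that $p<2$. By stationarity, Assumption~\ref{ass} holds with $\eps(t)=C_0t^{1/p-1}$ on an event whose probability tends to one as $C_0\to\infty$, uniformly in $L$. The constants in Theorem~\ref{thm} depend only on the fixed data. Hence the family of random variables
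$$
S_\alpha-\frac16\Bigl(1+\frac1\alpha\Bigr)\log L
$$
is tight.

\end{document}
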